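# A short proof of completeness for the flower calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Donato's flower calculus is a deep-inference system for intuitionistic first-order logic. Its main theorem says that the analytic, or *natural*, rules are complete for Kripke semantics. We give a self-contained proof that consists of three rewrite chains, one pass through a list of gardens, and one induction with two cases. It covers arbitrary contexts and arbitrary sets of hypotheses. It also avoids two intermediate statements of the original argument, which we show to be false as stated.

## 1. Introduction

Write $T\vDash\Psi$ for Kripke consequence, and $T\vdash\Psi$ for hypothetical provability using only the natural rules. Both are defined in Section 2. We prove the following.

**Theorem.** *For every set $T$ of flowers and every bouquet $\Psi$, if $T\vDash\Psi$ then $T\vdash\Psi$.*

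For finite $T$ this is the completeness theorem of Donato [2, §8]. It implies that the non-analytic rules of the calculus are admissible.

### Previous work

I know of two earlier approaches, both due to Donato.

The first goes through the sequent calculus. The Coq development [3] gives a simulation between flowers and a cut-free sequent calculus, and yields what [2] calls a *weak* completeness theorem. To reach Kripke semantics this way one needs translations between flowers and formulas, a simulation of each sequent rule, and the completeness of the cut-free sequent calculus, for instance Hermant's theorem [6].

The second is the direct argument of [2], adapted from [6]. For each goal $\psi$, it introduces $\psi$-consistent and $\psi$-complete theories and a completion procedure. It then proves two propositions about these theories ("analytic truth" and "analytic refutation"), and an adequacy lemma for a Kripke structure that depends on $\psi$. Section 5 gives counterexamples to the first proposition and to the adequacy lemma.

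Very short proofs of cut-free Kripke completeness are known for the fragment with implication and universal quantification (Herbelin and Lee [5]; see also [4]). They do not cover disjunction or existential quantification, both of which are built into flowers.

### What is new

The simplification comes from three choices.

1. **Keep a whole corolla unprovable.** To refute a flower with petals $\Theta$, we assume its pistil and keep the single flower $(\rhd\,\Theta)$ unprovable. This treats all petals and all their instances at once.
2. **Enumerate gardens instead of flowers.** The only operation in the construction is to open a garden with fresh variables. This one operation extends the theory, chooses disjuncts and supplies existential witnesses. Each garden is considered once, so there is no scheduling and no separate witness construction.
3. **Define worlds by one closure condition.** The condition mentions neither a goal nor maximality. The notions of $\psi$-consistency and $\psi$-completeness drop out of the model, and one structure refutes every unprovable entailment.

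The entire proof is Section 3. It uses no translation to formulas, no cut elimination, no soundness or deduction theorem, and no result from the literature.

The general plan is classical. Canonical models with growing domains go back to Henkin-style proofs such as Thomason's [7]. A truth lemma of the form "assumed implies forced implies provable" is the standard way to avoid cut [5, 6]. Our closure condition is a version of forward chaining in coherent logic [1]. Chains (b) and (c) of Lemma 1 are adapted from derivations in [2].

## 2. The calculus

This section recalls the definitions of [2] and fixes notation.

### Syntax

Fix a countably infinite set $V$ of variables and a countable set of predicate symbols with arities.

- A *flower* is an atom $p(\vec a)$, where $\vec a$ is a tuple of variables, or an expression $(\mathbf x\cdot\Phi\rhd\Delta)$ made of a garden $\mathbf x\cdot\Phi$ and a corolla $\Delta$.
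- A *bouquet* $\Phi,\Psi,\Gamma$ is a finite multiset of flowers, written with commas.
- A *garden* $\mathbf x\cdot\Phi$ is a finite set $\mathbf x\subseteq V$ of *binders* together with a bouquet.
- A *corolla* $\Delta,\Theta$ is a finite multiset of gardens, called *petals*, written with semicolons.

The garden to the left of $\rhd$ is the *pistil*. The flower $(\mathbf x\cdot\Phi\rhd\mathbf y_1\cdot\Psi_1;\dots;\mathbf y_n\cdot\Psi_n)$ has the meaning, and the binding structure, of

$$\forall\mathbf x\,\Big(\bigwedge\Phi\supset\bigvee_i\exists\mathbf y_i\bigwedge\Psi_i\Big).$$

We omit empty sets of binders and write $\varepsilon$ for the empty garden. We abbreviate $(\varepsilon\rhd\Delta)$ to $(\rhd\,\Delta)$.

Flowers and petals are taken up to renaming of bound variables. For $\sigma:V\to V$, we write $\phi\sigma$ for simultaneous capture-avoiding substitution. When a petal $\delta$ is reused as a pistil, as in $(\delta\rhd\Theta)$, its binders are first renamed so that they are not free in $\Theta$.

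Two terms will be convenient.

- An *instance* of $(\mathbf x\cdot\Phi\rhd\Delta)$ is a flower $(\Phi\sigma\rhd\Delta\sigma)$, where $\sigma$ is the identity outside $\mathbf x$.
- A *branch* of a corolla $\Delta$ is a bouquet $\Psi\sigma$, where $\mathbf y\cdot\Psi\in\Delta$ and $\sigma$ is the identity outside $\mathbf y$.

We say *$D$-instance* or *$D$-branch* if $\sigma$ sends those binders into $D\subseteq V$.

### Contexts and rules

A *context* $C$ is a bouquet with one hole $\square$ in place of a flower, at any depth. Filling the hole with $\Psi$ gives $C\{\Psi\}$, and filling it with the empty bouquet gives $C\{\}$. Filling may capture variables.

A flower $\phi$ is *available* in $C$ (in [2], "can be pollinated") if

$$C=C_1\{\phi,C_2\}\qquad\text{or}\qquad C=C_1\{(\mathbf x\cdot\Phi,\phi\rhd\mathbf y\cdot C_2;\Delta)\},$$

where no free variable of $\phi$ is bound at the hole of $C_2$ or, in the second case, belongs to $\mathbf y$. A bouquet or finite set is available if each of its members is.

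The *natural rules*, read from goal to subgoal, are as follows.

$$
\begin{array}{lrcl}
\mathsf{poll}{\downarrow}& C\{\Phi\}&\to& C\{\}\\
\mathsf{poll}{\uparrow}& C\{\}&\to& C\{\Phi\}\\
\mathsf{epis}& \Phi&\to&(\rhd\,\Phi)\\
\mathsf{epet}& (\gamma\rhd\varepsilon;\Delta)&\to&\varnothing\\
\mathsf{srep}& (\mathbf x\cdot\Phi,(\rhd\,\delta_1;\dots;\delta_n)\rhd\Theta)&\to&(\mathbf x\cdot\Phi\rhd(\delta_1\rhd\Theta),\dots,(\delta_n\rhd\Theta))\\
\mathsf{ipis}& (\mathbf x,\mathbf y\cdot\Phi\rhd\Delta)&\to&(\mathbf x\cdot\Phi\sigma\rhd\Delta\sigma),\ (\mathbf x,\mathbf y\cdot\Phi\rhd\Delta)\\
\mathsf{ipet}& (\gamma\rhd\mathbf x,\mathbf y\cdot\Psi;\Delta)&\to&(\gamma\rhd\mathbf x\cdot\Psi\sigma;\ \mathbf x,\mathbf y\cdot\Psi;\Delta)
\end{array}
$$

The first two rules require $\Phi$ to be available in $C$. The other five apply inside any context. Here $\gamma$ is any pistil, and $\sigma$ moves exactly the variables in $\mathbf y$. The result of $\mathsf{srep}$ has exactly one petal, which is $\varepsilon$ when $n=0$.

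Taking $\mathbf x=\varnothing$ and renaming $\mathbf y$ to fresh variables, we see that $\mathsf{ipis}$ can add any instance of a flower beside it. Likewise $\mathsf{ipet}$ can add any branch of a corolla as a new petal.

In [2], capture is excluded by the convention that binders are distinct from each other and from free variables. Since several rules duplicate binders, this convention presupposes renaming. It makes our no-capture conditions automatic, and each of our steps is a step of [2] once binders are renamed apart.

### Provability

For a finite set or bouquet $\Gamma$, write $\Gamma\vdash\Psi$ if $C\{\Psi\}\to^*C\{\}$ for **every** context $C$ in which $\Gamma$ is available. For an arbitrary set $T$, write $T\vdash\Psi$ if $\Gamma\vdash\Psi$ for some finite $\Gamma\subseteq T$.

By definition, $\vdash$ is monotone in $T$ and invariant under permutations of $V$. If $T$ proves each member of a bouquet, then it proves the bouquet: erase the members one at a time.

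### Semantics

A Kripke structure is a preordered set of worlds $w$. Each world has a nonempty domain $D_w$ and an interpretation of the predicate symbols, and both grow along the preorder. A *$w$-evaluation* is a map $e:V\to D_w$. Write $f\sim_{\mathbf x}e$ if $f$ and $e$ agree outside $\mathbf x$. Forcing is defined as follows.

- $w\Vdash p(\vec a)\,[e]$ if $p$ holds of $e(\vec a)$ at $w$.
- A bouquet or set is forced if all its members are.
- $w\Vdash(\mathbf x\cdot\Phi\rhd\Delta)\,[e]$ if, for every $v\ge w$ and every $v$-evaluation $f\sim_{\mathbf x}e$ with $v\Vdash\Phi\,[f]$, there are a petal $\mathbf y\cdot\Psi\in\Delta$ and a $v$-evaluation $g\sim_{\mathbf y}f$ with $v\Vdash\Psi\,[g]$.

Finally, $T\vDash\Psi$ means that $w\Vdash T\,[e]$ implies $w\Vdash\Psi\,[e]$, for all structures, worlds and evaluations.

## 3. The proof

### Three rewrite chains

**Lemma 1.**

(a) *If $T\cup\Phi\vdash(\rhd\,\Theta)$ and no variable of $\mathbf x$ is free in $T$, then $T\vdash(\mathbf x\cdot\Phi\rhd\Theta)$.*

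(b) *If $T\vdash\Psi$ for some branch $\Psi$ of $\Theta$, then $T\vdash(\rhd\,\Theta)$.*

(c) *Let $(\Phi\rhd\Delta)$ be an instance of some $\phi\in T$. If $T\vdash\Phi$, and $T\vdash(\delta\rhd\Theta)$ for every $\delta\in\Delta$, then $T\vdash(\rhd\,\Theta)$.*

*Proof.* The hypotheses involve only finitely many members of $T$, so we may assume that $T$ is finite. Inside any context in which $T$ is available, rewrite as follows.

For (a):

$$
\begin{aligned}
(\mathbf x\cdot\Phi\rhd\Theta)
&\xrightarrow{\mathsf{epis}}(\mathbf x\cdot\Phi,(\rhd\,\varepsilon)\rhd\Theta)
\xrightarrow{\mathsf{srep}}(\mathbf x\cdot\Phi\rhd(\rhd\,\Theta))\\
&\to^*(\mathbf x\cdot\Phi\rhd\varepsilon)
\xrightarrow{\mathsf{epet}}\varnothing .
\end{aligned}
$$

The first step applies $\mathsf{epis}$ to the empty bouquet inside the pistil.

For (b):

$$(\rhd\,\Theta)\xrightarrow{\mathsf{ipet}}(\rhd\,\Psi;\Theta)\to^*(\rhd\,\varepsilon;\Theta)\xrightarrow{\mathsf{epet}}\varnothing .$$

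For (c), with $\Delta=\delta_1;\dots;\delta_n$ and $n\geq 0$:

$$
\begin{aligned}
(\rhd\,\Theta)
&\xrightarrow{\mathsf{poll}\uparrow}(\phi\rhd\Theta)
\xrightarrow{\mathsf{ipis}}(\phi,(\Phi\rhd\Delta)\rhd\Theta)
\to^*(\phi,(\rhd\,\Delta)\rhd\Theta)\\
&\xrightarrow{\mathsf{srep}}(\phi\rhd(\delta_1\rhd\Theta),\dots,(\delta_n\rhd\Theta))
\to^*(\phi\rhd\varepsilon)
\xrightarrow{\mathsf{epet}}\varnothing .
\end{aligned}
$$

Each $\to^*$ uses a hypothesis to erase a bouquet in a deeper context. The set $T$ is still available there, because the only new binders above the hole are the variables $\mathbf x$ in (a), which are not free in $T$. In (a), $\Phi$ is also available, because it lies in the pistil. ∎

### One pass through the gardens

A *pair* $(D,T)$ consists of a nonempty set $D\subseteq V$ with $V\setminus D$ infinite, and a set $T$ of flowers whose free variables lie in $D$. Order pairs by inclusion in both components. Call a pair a *world* if it satisfies:

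> **(W)** Whenever $(\Phi\rhd\Delta)$ is a $D$-instance of a member of $T$ and $T\vdash\Phi$, some $D$-branch of $\Delta$ is contained in $T$.

**Lemma 2.** *Let $(D,T)$ be a pair, and let $\phi$ be a non-atomic flower with free variables in $D$ such that $T\nvdash\phi$. Then there are a world $(E,U)\ge(D,T)$ and an $E$-instance $(\Phi\rhd\Theta)$ of $\phi$ such that $\Phi\subseteq U$ and $U$ proves no branch of $\Theta$.*

*Proof.* Choose $E\supseteq D$ with both $E\setminus D$ and $V\setminus E$ infinite. Write $\phi=(\mathbf x\cdot\Phi\rhd\Theta)$ with $\mathbf x\subseteq E\setminus D$, and put $U_0=T\cup\Phi$.

List the gardens whose free variables lie in $E$ as $\delta_0,\delta_1,\dots$. Given $U_k$, write $\delta_k=\mathbf y\cdot\Psi$, where $\mathbf y\subseteq E$ and no variable of $\mathbf y$ is free in $U_k$ or $\Theta$. This is possible because only finitely many variables of $E\setminus D$ are free in $U_k$, $\Theta$ or $\delta_k$. Put

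$$
U_{k+1}=\begin{cases}U_k&\text{if }U_k\vdash(\delta_k\rhd\Theta),\\ U_k\cup\Psi&\text{otherwise,}\end{cases}
\qquad\qquad U=\bigcup_kU_k .
$$

By Lemma 1(a), $U_0\nvdash(\rhd\,\Theta)$. By Lemma 1(a) again, each step preserves this. Provability depends on a finite subset, so $U\nvdash(\rhd\,\Theta)$. By Lemma 1(b), $U$ proves no branch of $\Theta$.

To check (W), let $(\Phi'\rhd\Delta)$ be an $E$-instance of a member of $U$, with $U\vdash\Phi'$. By Lemma 1(c), $\Delta$ has a petal $\delta$ with $U\nvdash(\delta\rhd\Theta)$. This petal is $\delta_k$ for some $k$. Then $U_k\nvdash(\delta_k\rhd\Theta)$, so step $k$ added an $E$-branch of $\Delta$. ∎

### One induction

The worlds $w=(D_w,T_w)$ form a Kripke structure. The domain of $w$ is $D_w$, and $p$ holds of $\vec a$ at $w$ exactly when $p(\vec a)\in T_w$. Its individuals are variables, so its evaluations are also substitutions.

**Lemma 3.** *For every flower $\phi$, world $w$ and $w$-evaluation $e$,*

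$$\phi e\in T_w\quad\Longrightarrow\quad w\Vdash\phi\,[e]\quad\Longrightarrow\quad T_w\vdash\phi e .$$

*Proof.* We use induction on the depth of $\phi$, applying the induction hypothesis to bouquets member by member. For an atom, the first implication holds by definition and the second by $\mathsf{poll}{\downarrow}$.

Let $\phi=(\mathbf x\cdot\Phi\rhd\Delta)$. For any $v\ge w$, the definition of substitution shows the following, where $f$ and $g$ range over $v$-evaluations.

- The $D_v$-instances of $\phi e$ are exactly the flowers $(\Phi f\rhd\Delta f)$ with $f\sim_{\mathbf x}e$.
- The $D_v$-branches of $\Delta f$ are exactly the bouquets $\Psi g$ with $\mathbf y\cdot\Psi\in\Delta$ and $g\sim_{\mathbf y}f$.

Suppose $\phi e\in T_w$. Let $v\ge w$ and $f\sim_{\mathbf x}e$ satisfy $v\Vdash\Phi\,[f]$. By induction, $T_v\vdash\Phi f$. Since $\phi e\in T_v$, condition (W) gives a $D_v$-branch $\Psi g\subseteq T_v$ of $\Delta f$. By induction, $v\Vdash\Psi\,[g]$. Hence $w\Vdash\phi\,[e]$.

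Suppose $T_w\nvdash\phi e$. Lemma 2 gives a world $v\ge w$ and a $v$-evaluation $f\sim_{\mathbf x}e$ such that $\Phi f\subseteq T_v$ and $T_v$ proves no branch of $\Delta f$. By induction, $v\Vdash\Phi\,[f]$, while $v\nVdash\Psi\,[g]$ for all $\mathbf y\cdot\Psi\in\Delta$ and $g\sim_{\mathbf y}f$. Hence $w\nVdash\phi\,[e]$. ∎

### Proof of the Theorem

Suppose $T\nvdash\Psi$. To leave room for fresh variables, choose an injection $e:V\to V$ whose image $D$ has infinite complement. On any finite set of variables, $e$ agrees with a permutation of $V$. Hence $Te\nvdash\Psi e$, and by $\mathsf{epis}$ also $Te\nvdash(\rhd\,\Psi e)$.

Apply Lemma 2 to the pair $(D,Te)$ and the flower $(\rhd\,\Psi e)$, which is its own only instance. We obtain a world $w\ge(D,Te)$ with $T_w\nvdash\Psi e$. By Lemma 3, $w\Vdash T\,[e]$ and $w\nVdash\Psi\,[e]$. So $T\nvDash\Psi$. ∎

## 4. Consequences

### Fewer rules suffice

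The proof uses $\mathsf{poll}{\downarrow}$ only on atoms. It uses $\mathsf{poll}{\uparrow}$ only to copy one flower into an empty pistil. It uses $\mathsf{ipis}$ and $\mathsf{ipet}$ only to instantiate all binders of a garden at once. The Theorem therefore holds, with the same proof, when the rules are restricted in all these ways.

### Admissibility of the other rules

The two corollaries of completeness in [2] also need soundness. We include its routine proof.

A context is *positive* if its hole lies inside an even number of pistils, and *negative* otherwise. The full calculus adds six *cultural* rules. Each rewrites $C\{B\}$ to $C\{A\}$ with $C$ positive, or $C\{A\}$ to $C\{B\}$ with $C$ negative, for one of these choices of $A$ and $B$:

| $A$ | $B$ | rule for positive $C$ | rule for negative $C$ |
|---|---|---|---|
| $\Phi$ | $\varnothing$ | $\mathsf{grow}$ | $\mathsf{crop}$ |
| $(\gamma\rhd\Delta)$ | $(\gamma\rhd\Theta;\Delta)$ | $\mathsf{pull}$ | $\mathsf{glue}$ |
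| $(\mathbf x,\mathbf y\cdot\Phi\rhd\Delta)$ | $(\mathbf x\cdot\Phi\sigma\rhd\Delta\sigma)$ | $\mathsf{apis}$ | none |
| $(\gamma\rhd\mathbf x\cdot\Psi\sigma;\Delta)$ | $(\gamma\rhd\mathbf x,\mathbf y\cdot\Psi;\Delta)$ | none | $\mathsf{apet}$ |

**Proposition 4 (soundness, as in [2]).** *If $\Psi\to^*\Gamma$ in the full calculus, then $\Gamma\vDash\Psi$.*

*Proof.* Forcing a flower is ordinary Kripke forcing of the formula it denotes. In particular, forcing persists along $\le$ and depends only on the values of free variables.

We use the following replacement principle. Suppose that $A$ implies $B$ at every $(v,f)$ such that $v\ge w$ and $f$ agrees with $e$ outside the variables bound at the hole of $C$. Then, at $(w,e)$, $C\{A\}$ implies $C\{B\}$ if $C$ is positive, and $C\{B\}$ implies $C\{A\}$ if $C$ is negative. This follows by induction on $C$, since the forcing clause is antitone in the pistil and monotone in the petals.

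In each row of the table $A\vDash B$: we drop conjuncts, add disjuncts, instantiate a universal quantifier, or introduce an existential one. Replacement therefore handles the cultural rules.

The same four entailments show that the two sides of $\mathsf{ipis}$ are equivalent, and likewise for $\mathsf{ipet}$. The rules $\mathsf{epis}$, $\mathsf{epet}$ and $\mathsf{srep}$ express the intuitionistic equivalences

$$F\equiv(\top\supset F),\qquad \forall\mathbf x\,(F\supset\top\vee G)\equiv\top,$$

$$\Big(F\wedge\bigvee_i\exists\mathbf y_i\,H_i\Big)\supset G\ \equiv\ F\supset\bigwedge_i\forall\mathbf y_i\,(H_i\supset G)\qquad(\mathbf y_i\text{ not free in }G).$$

Replacement extends these equivalences to all contexts.

For the pollination rules it suffices to treat one available flower $\phi$. Take $C_1$ and $C_2$ as in the definition of availability. Wherever $\phi$ is forced, $C_2\{\phi\}$ and $C_2\{\}$ are equivalent, by persistence, the no-capture condition and replacement. In both forms of availability, the truth of the filled context $C_2$ matters only where $\phi$ is forced. Replacement in $C_1$ finishes the proof. ∎

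**Corollary 5.** *For bouquets $\Gamma$ and $\Psi$, the following are equivalent.*

1. $\Gamma\vDash\Psi$.
2. *$\Gamma\vdash\Psi$ using the natural rules.*
3. *$\Gamma\vdash\Psi$ when the cultural rules are also allowed.*
4. *$\Psi\to^*\Gamma$ in the full calculus.*

*Proof.* The Theorem gives $1\Rightarrow2$, and $2\Rightarrow3$ is trivial. For $3\Rightarrow4$, rewrite $\Psi$ to $\Gamma,\Psi$ by $\mathsf{grow}$, then erase $\Psi$ in the context $\Gamma,\square$. Proposition 4 gives $4\Rightarrow1$. ∎

The implications $1\Rightarrow4$ and $3\Rightarrow2$ are the "strong completeness" and "cult-elimination" corollaries of [2].

## 5. Two steps of the original argument

Our model uses fresh witnesses and growing domains, which the argument of [2] dispenses with. The following examples show that its construction does not work as stated. They refer to Section 8 of the arXiv version, and are not needed for our proof.

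There, $T$ is called *$\psi$-consistent* if $T\nvdash\psi$, and *$\psi$-complete* if $T\cup\{\phi\}\vdash\psi$ for every $\phi\notin T$. The theories with both properties are exactly the maximal $\psi$-consistent ones. They are taken as worlds, ordered by inclusion, with constant domain $V$.

**The adequacy lemma.** Inclusion between maximal theories is equality, so forcing in this structure is classical. Let $\psi=(\rhd\,p;(p\rhd\,))$, which denotes $p\vee\neg p$. By soundness $\psi$ is unprovable, so the structure has a world. Every world forces $\psi$. The adequacy lemma asserts that no world does.

**Analytic truth.** This proposition uses the binders of a petal as their own witnesses. For a maximal $\psi$-consistent $T$ containing $(x\cdot\varnothing\rhd y\cdot r(x,y))$, it asserts in particular that $r(a,y)\in T$ and $r(b,y)\in T$, with the same variable $y$. Let $\psi=(\rhd\,)$, which denotes falsehood, and consider the two flowers

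$$(x\cdot\varnothing\rhd y\cdot r(x,y)),\qquad(z\cdot r(a,z),r(b,z)\rhd\,).$$

Both hold when $r$ is equality and $a,b$ denote different elements. By soundness they lie in a maximal $\psi$-consistent $T$. But if $r(a,y)$ and $r(b,y)$ both belong to $T$, then Lemma 1(c), applied to the second flower, gives $T\vdash\psi$.

Both problems lie in the auxiliary construction. By Section 3, the completeness theorem itself holds as Donato stated it.
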